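\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Existence, Uniqueness and Attractivity of Bistable Waves
for Monotone Semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang and Zhao proved that a bistable monotone semiflow has a traveling wave if it satisfies a counter-propagation condition. For differentiable irreducible semiflows with linearly stable end states, we show that in a continuous habitat this condition is necessary and sufficient, whatever the intermediate equilibria are, and that the wave is unique and attracts all front-like solutions exponentially. The condition is automatic when the intermediate equilibria are irreducible and linearly unstable. In a discrete or periodic habitat, necessity, uniqueness and attractivity hold at every irrational speed. The attraction is exponential exactly when the profile is continuous. This is always the case for $C^{1,1}$ maps, but not for $C^{1,\gamma}$ maps with $\gamma<1$. Examples show that none of the added hypotheses can be dropped.
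\end{abstract}

\section{Introduction}

We consider monotone semiflows on the bounded continuous functions from a habitat $\Hb$ ($=\R$ or $\Z$) to a Banach lattice $\X$, with two ordered stable homogeneous equilibria $0$ and $\beta$. We ask when a traveling wave connects them, and whether that wave governs the long-time dynamics.

The model for such questions is the equation
\begin{equation}\label{nagumo}
u_t=u_{xx}+u(1-u)(u-a),\qquad 0<a<1.
\end{equation}
Fife and McLeod \cite{FM} showed that its wave is unique and attracts front-like solutions exponentially. There are analogous results for cooperative systems \cite{VVV}, nonlocal equations \cite{Chen}, time-periodic equations \cite{ABC}, and moving fronts in spatially periodic media \cite{CGW,DHZ,DLW}.

Extending the scalar theory of Yagisita \cite{Yag}, Fang and Zhao \cite{FZ} gave an abstract existence theorem for all these types of problems. Besides monotonicity, compactness and the stability of $0$ and $\beta$, it has two hypotheses. The intermediate equilibria must be pairwise unordered, and each of them must satisfy the counter-propagation condition (A6), an inequality between two spreading speeds. Their work leaves three questions. First, (A6) has to be checked model by model, and they argue only heuristically that it is close to necessary. Second, they leave uniqueness and attractivity open. Third, when time and habitat are both discrete, as for the Poincar\'e map of a time-space periodic equation, their profile is only known to be monotone and may have jumps.

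The closest later work is that of Zhang and Zhao \cite{ZZ}. In a continuous habitat and under further regularity assumptions, they deduce uniqueness and global stability from a convergence theorem for monotone semiflows, a method which gives no rate. See also \cite{GHK} for $C^1$ convolution recursions. For scalar equations in periodic media, Giletti and Rossi \cite{GR,GR2} construct fronts and terraces under counter-propagation, derive this condition from linear instability, and prove uniqueness for nonzero speeds. The doubly discrete case has been studied mainly for coupled map lattices. Coutinho and Fernandez \cite{CF1,CF2} prove existence and uniqueness of the speed for convolution couplings, and uniqueness of the shape for piecewise affine maps. A link with circle maps is described in \cite{CAV}. Chow, Mallet-Paret and Shen \cite{CMS} establish such a link for perturbations of a stable continuous-time wave, which makes Denjoy's theorem available there.

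Call a wave \emph{nonresonant} if $\Hb=\R$, or if $\Hb=\Z$ and its speed is irrational. Our first result needs no global smoothness.
\begin{enumerate}
\item[(I)] The existence theorem of \cite{FZ} holds without the non-ordering hypothesis. Moreover, (A6) holds whenever the intermediate equilibria are irreducible and linearly unstable. No symmetry and no moment condition on the dispersal is required (Theorem \ref{ThExist}).
\end{enumerate}
For the others we assume that the map is differentiable, that $0$ and $\beta$ are linearly stable, and that the linearization at fronts is irreducible. Nothing is assumed about the intermediate equilibria or the regularity of the profile.
\begin{enumerate}
\item[(II)] The speed is unique. A nonresonant wave is unique, attracts every front-like solution with an asymptotic phase, and can exist only if (A6) holds. So for $\Hb=\R$ a wave exists \emph{if and only if} (A6) holds (Proposition \ref{PrSpeed} and Theorem \ref{ThMain}).
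\item[(III)] A nonresonant wave attracts exponentially if and only if its profile is continuous. It is continuous if $\Hb=\R$, or if the derivative of the map is Lipschitz (Theorem \ref{ThExp}).
\end{enumerate}
We also show that these statements are sharp. Under the hypotheses of \cite{FZ} alone the speed need not be unique, even for smooth irreducible maps. Uniqueness of the wave can fail at every rational speed. At every irrational speed the profile can have jumps if the derivative is only H\"older continuous. Finally, (A6) does not follow from the other hypotheses.

The existence proof in (I) is a small modification of those in \cite{Yag,FZ}. For $\Hb=\R$, the uniqueness and attractivity in (II) are a variant of the result of \cite{ZZ}, and the new points are the necessity of (A6) and the rate. We do not treat the weakly compact semiflows of \cite[Section 5]{FZ}, and we make no claim about the necessity of (A6) at rational speeds.

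The comparison functions of \cite{FM} and the squeezing method of \cite{Chen} use a positive lower bound for the slope of the profile. No such bound is available here. We replace it by the fact that the distance between two translates of the wave changes only subexponentially in time. This comes from equidistribution and subadditivity, in the spirit of Furman \cite{Fur}. It yields a Harnack inequality along the wave, with which the arguments of \cite{FM,Chen} can be adapted even to discontinuous profiles. Continuity then follows from a version of Schwartz's proof \cite{Sch} of Denjoy's theorem.

Section 2 contains the assumptions. Sections 3 and 4 treat homogeneous and periodic habitats. Section 5 gives an application and the counterexamples, and two auxiliary facts are proved in the appendix.

\section{Notations and assumptions}

Let $\X$ be a Banach lattice and $\beta$ an interior point of its positive cone. We use the equivalent norm $\|v\|=\inf\{t>0:-t\beta\le v\le t\beta\}$. Let $\C$ be the space of bounded continuous functions from $\Hb$ to $\X$, with the supremum norm $\|\cdot\|$ and the pointwise order. Elements of $\X$ are regarded as constant functions. We write $h>0$ if $h\ge0$ and $h\ne0$, and $h\gg0$ if every $h(x)$ is interior to the cone. Let $\X_\beta$ and $\C_\beta$ be the order intervals $[0,\beta]$ in $\X$ and $\C$. Convergence and compactness in $\C_\beta$ refer to the compact open topology, unless the norm is mentioned.

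Let $Q:\C_\beta\to\C_\beta$ fix $0$ and $\beta$, and let $E$ be the set of its fixed points in $\X_\beta$. The following assumptions, labeled as in \cite{FZ}, are in force throughout.
\begin{enumerate}
\item[(A1)] $Q$ commutes with translations by elements of $\Hb$.
\item[(A2)] $Q$ is continuous.
\item[(A3)] $Q$ is order preserving.
\item[(A4)] $Q[\C_\beta]$ is precompact.
\item[(A5$^\circ$)] There are $\delta>0$ and $e_0,e_\beta\gg0$ in $\X$ such that $Q[\eta e_0]\ll\eta e_0$ and $Q[\beta-\eta e_\beta]\gg\beta-\eta e_\beta$ for $0<\eta\le\delta$.
\end{enumerate}
Assumption (A5) of \cite{FZ} requires in addition that $E\setminus\{0,\beta\}$ be totally unordered. Take $\delta$ so small that $p:=\delta e_0\ll q:=\beta-\delta e_\beta$. The only element of $E$ below $p$ is $0$: for any other $\alpha$, the least $\eta$ with $\alpha\le\eta e_0$ would give $\alpha\ll\eta e_0$. Likewise, the only element of $E$ above $q$ is $\beta$. Hence $Q^n[p]\to0$ and $Q^n[q]\to\beta$.

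For $\alpha\in E\setminus\{0,\beta\}$, choose nondecreasing $\phi_\alpha^\pm\in\C_\beta$ with
\[
\phi_\alpha^-(x)=\begin{cases}\alpha,&x\le-1,\\ \alpha\vee q,&x\ge0,\end{cases}
\qquad
\phi_\alpha^+(x)=\begin{cases}\alpha\wedge p,&x\le0,\\ \alpha,&x\ge1,\end{cases}
\]
and define
\begin{align*}
c_-^*(\alpha,\beta)&=\sup\{c:\ Q^n[\phi_\alpha^-](x)\to\beta\text{ uniformly for }x\ge-cn\},\\
c_+^*(0,\alpha)&=\sup\{c:\ Q^n[\phi_\alpha^+](x)\to0\text{ uniformly for }x\le cn\}.
\end{align*}
As in \cite[Section 2]{FZ}, these numbers lie in $(-\infty,+\infty]$. In \cite{FZ}, points of the segments from $\alpha$ to $\beta$ and from $0$ to $\alpha$ take the place of $\alpha\vee q$ and $\alpha\wedge p$. By comparison, the numbers are the same if $0\ll\alpha\ll\beta$ or $\X=\R^d$. The counter-propagation condition, which is \emph{not} a standing assumption, reads:
\begin{enumerate}
\item[(A6)] $c_-^*(\alpha,\beta)+c_+^*(0,\alpha)>0$ for all $\alpha\in E\setminus\{0,\beta\}$.
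\end{enumerate}

\begin{definition}\label{DefWave}
A \emph{front} is a function $\phi\in\C_\beta$ with $\phi(-\infty)=0$ and $\phi(+\infty)=\beta$. A function $\phi\in\C_\beta$ is \emph{front-like} if $\phi\le u_-$ near $-\infty$ and $\phi\ge u_+$ near $+\infty$, for some $u_\pm\in\X_\beta$ with $Q^n[u_-]\to0$ and $Q^n[u_+]\to\beta$.

A \emph{wave} with speed $c$ is a nondecreasing $\psi:\R\to\X_\beta$ with $\psi(-\infty)=0$ and $\psi(+\infty)=\beta$, such that the functions $W_s:=\psi(\cdot+s)|_{\Hb}$ belong to $\C_\beta$ and
\[
Q[W_s]=W_{s+c}\qquad\text{for all }s\in\R .
\]
It is \emph{nonresonant} if $\Hb=\R$ or $c$ is irrational.
\end{definition}

By (A1) and (A2), $Q$ maps fronts to fronts. If $\phi$ is front-like, then $Q^n[\phi\vee u_-](-\infty)=Q^n[u_-]$ and $Q^n[\phi\wedge u_+](+\infty)=Q^n[u_+]$. So, given a wave and $\eps>0$, there are $n,a,b$ with
\begin{equation}\label{frontlike}
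W_a-\eps\beta\le Q^n[\phi]\le W_b+\eps\beta .
\end{equation}

\begin{definition}\label{DefUnst}
A point $\alpha\in E$ is \emph{irreducibly unstable} if $0\ll\alpha\ll\beta$ and $Q$ has a Fr\'echet derivative $L$ at $\alpha$, for the norm of $\C$, with two properties. The spectral radius of $L|_\X$ exceeds $1$, and there is $m$ such that $L^mh(x)\gg0$ for $|x|\le1$ whenever $h\ge0$ and $h(0)>0$.
\end{definition}

From subsection 3.2 on we also use the following hypotheses.
\begin{enumerate}
\item[(H1)] ({\it Differentiability}) There are bounded linear operators $Q'(\phi)$ on $\C$, uniformly continuous in $\phi\in\C_\beta$ for the norms, such that
$\|Q[\tilde\phi]-Q[\phi]-Q'(\phi)(\tilde\phi-\phi)\|=o(\|\tilde\phi-\phi\|)$.
\item[(H2)] ({\it Linear stability}) $Q'(0)|_\X$ and $Q'(\beta)|_\X$ have spectral radius less than $1$.
\item[(H3)] ({\it Irreducibility}) There is $m$ such that $0\ll Q^m[\phi]\ll\beta$ for every front $\phi$, and $(Q^m)'(\phi)h\gg0$ for every front $0\ll\phi\ll\beta$ and every $h>0$.
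\end{enumerate}
Since (H3) concerns only fronts, it allows fixed points on the boundary of $\X_\beta$, as in competition models. By Proposition \ref{PrCalc}, the operators $Q'(\phi)$ are positive and inherit the translation invariance, continuity and compactness of $Q$.

\section{Semiflows in a homogeneous habitat}

\subsection{Existence of traveling waves}

\begin{theorem}\label{ThExist}
Assume (A1)--(A4) and (A5$^\circ$).
\begin{enumerate}
\item[(1)] If (A6) holds, then $Q$ has a wave.
\item[(2)] If every $\alpha\in E\setminus\{0,\beta\}$ is irreducibly unstable, then (A6) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho(x)=\min\{1,\max\{0,x\}\}$.

(1) We use the dilation argument of \cite{Yag,FZ}. For nondecreasing $\psi:\R\to\X_\beta$, continuous if $\Hb=\R$, put $\tilde Q[\psi](s)=Q[\psi(\cdot+s)|_\Hb](0)$. These values lie in a fixed compact set. Let $\psi^-=\rho q$ and $\psi^+=p+\rho(\cdot+1)(\beta-p)$. Since $\tilde Q[\psi^-](+\infty)\gg q$ and $\tilde Q[\psi^+](-\infty)\ll p$, there is $\bar c>0$ with
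\[
\tilde Q[\psi^-]\ge\psi^-(\cdot-\bar c),\qquad \tilde Q[\psi^+]\le\psi^+(\cdot+\bar c).
\]
Therefore $\psi^-(\cdot-n\bar c)\le\psi^+(\cdot+n\bar c)$ are a lower and an upper solution for the order preserving map $G_n[\psi](s)=\tilde Q[\psi](s+s/n)$. Monotone iteration gives a nondecreasing fixed point $\phi_n$ of $G_n$ between them. Put
\[
a_n=\sup\{s:\phi_n(s)\le p\},\qquad b_n=\inf\{s:\phi_n(s)\ge q\},
\]
so that $-n\bar c-1\le a_n\le b_n\le n\bar c+1$. Along a subsequence, $-a_n/n\to c_-$ and $-b_n/n\to c_+\le c_-$, while $\phi_n(\cdot+a_n)\to\phi_-$ and $\phi_n(\cdot+b_n)\to\phi_+$. The convergence is locally uniform if $\Hb=\R$, by (A4), and in the sense of Proposition \ref{PrHelly} if $\Hb=\Z$. We pass to the limit in
\[
\tilde Q[\phi_n(\cdot+a_n)](s)=\phi_n\Big(a_n+\frac{ns-a_n}{n+1}\Big)
\]
and in the same identity for $b_n$. This gives $\tilde Q[\phi_\pm]=\phi_\pm(\cdot+c_\pm)$ off a countable set, hence everywhere by right continuity. The limits of $\phi_\pm$ at infinity belong to $E$. By the choice of $a_n$ and $b_n$,
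\[
\phi_-(-\infty)=0,\quad \alpha:=\phi_-(+\infty)\ne0,\quad \phi_+(-\infty)\ne\beta,\quad \phi_+(+\infty)=\beta .
\]

If $b_n-a_n$ has a bounded subsequence, then $\alpha\ge q$. So $\alpha=\beta$ and $\phi_-$ is a wave. Otherwise $\alpha\le\phi_+(-\infty)$, so $\alpha\in E\setminus\{0,\beta\}$, and for large $y$ we have $\phi_\alpha^-\le\phi_+(\cdot+y)$ and $\phi_\alpha^+\ge\phi_-(\cdot-y)$. Comparison gives $c_-^*(\alpha,\beta)\le c_+$ and $c_+^*(0,\alpha)\le-c_-$, which contradicts (A6).

(2) Let $\alpha,L,m$ be as in Definition \ref{DefUnst}. On bounded sets, $L$ is the uniform limit of $h\mapsto(Q[\alpha+th]-\alpha)/t$ as $t\downarrow0$. So it is positive and translation invariant, and on bounded sets it is continuous and compact for the compact open topology. The Krein--Rutman theorem gives $e>0$ in $\X$ with $Le=\lambda e$ and $\lambda>1$. Irreducibility gives $e\gg0$.

The functions $f_n=\lambda^{-n}L^n(\rho e)$ are nondecreasing, with limits $0$ and $e$. Choose $x_n\in\Z$ with $\|f_n(x_n-1)\|\le\|e\|/2\le\|f_n(x_n)\|$. Along a subsequence, $f_n(\cdot+x_n)\to f$, where $0\le f\le e$, $f(0)>0$ and $e-f(-1)>0$. Thus $L^{2m}f(-1)\gg0$ and $L^{2m}(e-f)(1)\gg0$. Since $\lambda^n\to\infty$, we can fix $n$ so that, with $N=n+2m$ and $z=x_n$,
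\[
L^N(\rho e)\ge2e\ \text{ for }x\ge z-1,\qquad L^N(e-\rho e)\ge2e\ \text{ for }x\le z+1 .
\]
For small $\eps>0$, the functions $g^+=\alpha+\eps\rho e\ge\alpha$ and $g^-=\alpha-\eps(1-\rho)e\le\alpha$ therefore satisfy
\begin{equation}\label{gpm}
Q^N[g^+]\ge g^+(\cdot-z+1),\qquad Q^N[g^-]\le g^-(\cdot-z).
\end{equation}

For small $\eps$ we also have $Q[\alpha+\eps e]\gg\alpha+\eps e$, so the iterates of $\alpha+\eps e$ increase to some $\alpha'\in E$ with $\alpha'\gg\alpha+\eps e$. Suppose $\alpha'\ne\beta$, and let $e'$ be the eigenvector associated with $\alpha'$. For small $\eps'>0$, the point $w=\alpha'-\eps'e'$ satisfies $Q[w]\le w$ and $w\ge\alpha+\eps e$. Then $\alpha'\le w$, which is absurd. Hence $Q^j[g^+](+\infty)\to\beta$ as $j\to\infty$, and likewise $Q^j[g^-](-\infty)\to0$.

Some iterate of $\phi_\alpha^-$ lies above a translate of $g^+$, and some iterate of $\phi_\alpha^+$ lies below a translate of $g^-$. Iterating \eqref{gpm}, we obtain $c_-^*(\alpha,\beta)\ge(1-z)/N$ and $c_+^*(0,\alpha)\ge z/N$. The sum is at least $1/N$.
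\end{proof}

\subsection{Linear estimates along a wave}

In subsections 3.2--3.4 we assume (H1)--(H3) and fix a wave $\psi$ with speed $c$. The map $Q$ is Lipschitz in norm. Passing from $Q$ to $Q^k$ preserves the hypotheses and multiplies $c$ and $c_\pm^*$ by $k$. So it suffices to prove Proposition \ref{PrSpeed} and Theorems \ref{ThMain} and \ref{ThExp} for an iterate, and we may assume that
\[
m=1\text{ in (H3)},\qquad \|Q'(0)\|<1/8,\qquad \|Q'(\beta)\|<1/8 .
\]
Here we used that a positive operator $L$ on $\C$ has norm $\|L\beta\|$. Let $K\ge1$ bound all $\|Q'(\phi)\|$. The letters $C$ and $\kappa$ denote positive constants which depend only on $Q$, $\psi$ and the indicated parameters. Put
\[
L(\phi,\tilde\phi)=\int_0^1Q'\big((1-t)\phi+t\tilde\phi\big)\,dt,
\quad\text{so that}\quad Q[\tilde\phi]-Q[\phi]=L(\phi,\tilde\phi)(\tilde\phi-\phi).
\]
Let $\Omega$ be the closed convex hull of $Q[\C_\beta]$, a compact set. For $a\in\R$, let
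\[
\Sigma_a=\{\phi\in\C_\beta:W_{a-2}\le\phi\le W_{a+2}\},\qquad Z_a(R)=\{x\in\Hb:|x+a|\le R\}.
\]
Then $Q[\Sigma_a]\subset\Sigma_{a+c}$, and by (H3) every $\phi\in\Sigma_a$ is a front with $0\ll\phi\ll\beta$. With $R\ge2$ to be fixed in the next lemma, define, for $h\ge0$,
\[
\chi_a(x)=\rho(R-|x+a|)\,\beta,\qquad \lo{h}_a=\max\{t:h\ge t\beta\text{ on }Z_a(R)\}.
\]
Note that $h\ge\lo{h}_a\chi_a$.

\begin{lemma}\label{LemBasic}
There are $R$ and $\eps_0>0$ such that the following hold for all $a\in\R$ and $R',\eta>0$.
\begin{enumerate}
\item[(1)] If $\phi\in\C_\beta$ is within norm distance $\eps_0$ of $\Sigma_a$, then $Q'(\phi)\beta\le\beta/8+K\chi_{a+c}$.
\item[(2)] If $\phi\in\Omega\cap\Sigma_a$, then $Q'(\phi)\chi_a\ge\kappa(R')\beta$ on $Z_{a+c}(R')$.
\item[(3)] Let $\phi,\tilde\phi\in\Sigma_a$, $h_0\in\C_\beta$, $h_1=L(\phi,\tilde\phi)h_0$ and $h_2=L(Q[\phi],Q[\tilde\phi])h_1$. If $\|h_1(x)\|\ge\eta$ for some $x\in Z_{a+c}(R')$, then $h_2\ge\kappa(\eta,R')\beta$ on $Z_{a+2c}(R')$.
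\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) we may take $a\in[0,1]$. If (1) failed for all $R$ and $\eps_0$, there would be $\phi_n$ within $1/n$ of $\Sigma_{a_n}$ and $|x_n|\to\infty$ with $\|(Q'(\phi_n)\beta)(x_n)\|>1/8$. A subsequence of $\phi_n(\cdot+x_n)$ tends to $0$ or to $\beta$, so this contradicts Proposition \ref{PrCalc}.

The functions $\chi_a$ in (2) and $h_1$ in (3) lie in a compact subset of $\{h>0\}$, by Proposition \ref{PrCalc}. In both cases $Q'$ is then evaluated on the compact set $\{\phi\in\Omega:W_{-2}\le\phi\le W_3\}$. On the product of these sets, $Q'(\phi)h$ is continuous and $\gg0$. This proves (2) and (3).
\end{proof}

We record two consequences. Let $\phi,\tilde\phi\in\Sigma_a$, $h_0\ge0$ and $h_{n+1}=L(Q^n[\phi],Q^n[\tilde\phi])h_n$. If $\|h_{n+1}(x)\|>\|h_n\|/8$, then $x\in Z_{a+(n+1)c}(R)$ by (1), and (3) applies to $h_n/\|h_n\|$. Hence
\begin{equation}\label{DF}
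\|h_{n+1}\|\le\max\big\{\|h_n\|/8,\ C\lo{h_{n+2}}_{a+(n+2)c}\big\}.
\end{equation}
If moreover $h_0=\tilde\phi-\phi$, then $h_n=Q^n[\tilde\phi]-Q^n[\phi]$ is uniformly small for large $|x+a+nc|$, and $\|h_{n-1}\|\ge\|h_n\|/K$. So (3) gives, for $n\ge2$,
\begin{equation}\label{big}
\|h_n\|\ge\delta\quad\Longrightarrow\quad h_n\ge\kappa(\delta,R')\beta\ \text{ on }Z_{a+nc}(R').
\end{equation}

\begin{proposition}\label{PrSpeed}
Let $\phi$ be front-like and $\eta>0$. Then $Q^n[\phi]\to0$ uniformly for $x\le-(c+\eta)n$, and $Q^n[\phi]\to\beta$ uniformly for $x\ge-(c-\eta)n$. In particular, all waves have the same speed.
\end{proposition}

\begin{proof}
Fix $N$. As in Lemma \ref{LemBasic}(1), there are $R'$ and $\eps_1>0$ such that $(Q^N)'(v)\beta\le\beta/2$ outside $Z_{s+Nc}(R')$ whenever $\|v-W_s\|\le\eps_1$. Since $\psi$ connects $0$ to $\beta$, we have $\inf_s\|W_{s+1}-W_s\|>0$. By \eqref{big}, $W_{s+1}-W_s\ge\kappa\beta$ on $Z_s(R')$ for all $s$. If $\eps\le\min\{\eps_1,\kappa K^{-N}\}$ and $u\le W_s+\eps\beta$, it follows that
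\[
Q^N[u]\le Q^N[u\vee W_s]\le W_{s+Nc+1}+\eps\beta/2 .
\]
There is a similar lower bound. Start from \eqref{frontlike}, take $N>1/\eta$, and iterate.
\end{proof}

\emph{From now until the end of subsection 3.4, the wave is nonresonant.} Then
\begin{equation}\label{omega}
\omega(\eta):=\inf_s\|W_{s+\eta}-W_s\|>0\qquad\text{for all }\eta>0 .
\end{equation}
This is clear for $\Hb=\R$. For $\Hb=\Z$, suppose $W_a=W_b$ with $a<b$. Then $W$ is constant on each interval $(a,b)+nc+k$ with $n\ge0$ and $k\in\Z$. These intervals cover $\R$, a contradiction. Now \eqref{omega} follows, since for $k>2/\eta$ every interval of length $\eta$ contains some $[j/k,(j+1)/k]$.

By Proposition \ref{PrHelly}, the one-sided limits $W_{s\pm}$ exist in norm, and $Q[W_{s\pm}]=W_{(s+c)\pm}$. An \emph{interval} will mean a set $J=[a,b]$ with $0\le b-a\le1$. We put
\[
D_J=W_{b+}-W_{a-},\quad |J|=\|D_J\|,\quad L_J=L(W_{a-},W_{b+}),\quad
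\Lambda_n^J=L_{J+(n-1)c}\cdots L_J ,
\]
so that $D_{J+nc}=\Lambda^J_nD_J$. In particular, $|\{s\}|$ is the size of the jump of $W$ at $s$. It vanishes if $\Hb=\R$. If $\Hb=\Z$, it exceeds a given $\delta>0$ for only finitely many $s$ modulo $1$.

The next lemma is the key step. Write $\Lambda_n(s)=(Q^n)'(W_s)$.

\begin{lemma}\label{LemZero}
For every $\eps>0$ and all large $N$,
\[
e^{-\eps N}\le\lo{\Lambda_N(s)\chi_s}_{s+Nc}\le\|\Lambda_N(s)\|\le e^{\eps N}\qquad\text{for all }s\in\R .
\]
\end{lemma}

\begin{proof}
Let $A_n(s)=\log\|\Lambda_n(s)\|$ and $B_n(s)=\log\lo{\Lambda_n(s)\chi_s}_{s+nc}$, with $B_0=0$. By Lemma \ref{LemBasic}(2), $n\log\kappa\le B_n\le A_n\le n\log K$. Also
\[
A_{n+k}(s)\le A_n(s)+A_k(s+nc),\qquad B_{n+k}(s)\ge B_n(s)+B_k(s+nc).
\]
So the limits $\lambda_A=\lim\frac1n\int_0^1A_n$ and $\lambda_B=\lim\frac1n\int_0^1B_n$ exist. If $\Hb=\R$, the functions $A_n$ and $B_n$ are constant. If $\Hb=\Z$, they are $1$-periodic and continuous off a countable set, hence Riemann integrable. By Weyl's theorem, the averages of $A_N$ and $B_N$ along orbits of the rotation by $Nc$ converge uniformly to their integrals. Cutting time into blocks of a large length $N$, we obtain for every $\eps>0$
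\begin{equation}\label{unif}
A_n\le(\lambda_A+\eps)n+C(\eps),\qquad B_n\ge(\lambda_B-\eps)n-C(\eps).
\end{equation}
It remains to show that $\lambda_A=\lambda_B=0$.

Firstly, we prove $\lambda_B\le0\le\lambda_A$. For $0<\eta\le1$, let $J=[s,s+\eta]$. By \eqref{omega} and \eqref{big}, $\log|J|$ and $\log\lo{D_J}_s$ are bounded $1$-periodic functions of $s$, and they are continuous off a countable set. We have
\[
|J+nc|\le\|\Lambda_n^J\|\,|J|,\qquad
\lo{D_{J+nc}}_{s+nc}\ge\lo{\Lambda_n^J\chi_s}_{s+nc}\lo{D_J}_s .
\]
Taking logarithms and integrating over a period gives
\[
\int_0^1\log\lo{\Lambda_n^J\chi_s}_{s+nc}\,ds\le0\le\int_0^1\log\|\Lambda_n^J\|\,ds .
\]
As $\eta\to0$, $\Lambda_n^J\to\Lambda_n(s)$ in norm for almost every $s$. Dominated convergence yields $\int_0^1B_n\le0\le\int_0^1A_n$.

Secondly, we prove $\lambda_A\le\max\{\lambda_B,-\log8\}$, which then forces $\lambda_A=\lambda_B=0$. Iterating Lemma \ref{LemBasic}(1), we get
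\begin{equation}\label{entrance}
\Lambda_n(s)\beta\le8^{-n}\beta+K\sum_{i=1}^n8^{1-i}\Lambda_{n-i}(s+ic)\chi_{s+ic}.
\end{equation}
We estimate each term by iterating \eqref{DF}. Since $B_1$ is bounded below, this gives
\[
\|\Lambda_n(s)\|\le Cn\max\big\{8^{k-n}e^{B_{k+1}(s+ic)}:\ 1\le i\le n,\ 0\le k\le n-i\big\}.
\]
Split the time interval $[0,n+1]$ into pieces of lengths $i$, $k+1$ and $n-i-k$. Superadditivity and \eqref{unif} show that
$B_{k+1}(s+ic)\le B_{n+1}(s)-(\lambda_B-\eps)(n-k)+C(\eps)$. Therefore
\[
A_n(s)\le B_{n+1}(s)+n\max\{0,\eps-\lambda_B-\log8\}+\log n+C(\eps).
\]
Integrate in $s$, divide by $n$, and let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{lemma}\label{LemPair}
Let $\phi\le\tilde\phi$ belong to $\Omega\cap\Sigma_a$, with $W_{a-}\le\phi\le W_{a+}$, and let $h_n=Q^n[\tilde\phi]-Q^n[\phi]$. For every $\eps>0$ and $n\ge0$,
\[
\lo{h_n}_{a+nc}\ge\kappa(\eps)e^{-\eps n}\lo{h_0}_a,\qquad \|h_n\|\le C(\eps)e^{\eps n}\|h_0\| .
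\]
\end{lemma}

\begin{proof}
Write $m_j=\lo{h_j}_{a+jc}$. For every $j$ we have $m_{j+1}\ge\kappa m_j$ and $\|h_{j+1}\|\le K\|h_j\|$. Take $N$ from Lemma \ref{LemZero} for $\eps/2$. By the uniform continuity of $Q'$, there is $\delta>0$ such that
\[
m_{j+N}\ge e^{-\eps N}m_j\quad\text{and}\quad\|h_{j+N}\|\le e^{\eps N}\|h_j\|
\]
whenever $\|h_j\|\le\delta$ and $|\{a+jc\}|\le\delta$. The last condition fails for at most $C(\delta)$ values of $j$. So both assertions hold across any stretch of time during which $\|h_j\|\le\delta$.

Suppose $\|h_j\|>\delta$ for some $j\le n$. For the upper bound, take the first such $j$ and use $\|h_n\|\le1\le\|h_j\|/\delta$. For the lower bound, take the last such $j$ and use $m_j\ge\kappa(\delta)m_0$. This inequality follows from \eqref{big} and $m_0\le1$ if $j\ge2$, and from the one-step bound otherwise.
\end{proof}

\begin{lemma}\label{LemHarnack}
For every interval $J=[a,b]$, all $n\ge0$ and all $R',\eps,\eta>0$:
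\begin{enumerate}
\item[(1)] $D_J\ge\kappa(R')|J|\beta$ on $Z_a(R')$;
\item[(2)] $\kappa(\eps)e^{-\eps n}|J|\le|J+nc|\le C(\eps)e^{\eps n}|J|$;
\item[(3)] $D_J\le\eta|J|\beta$ outside $Z_a(R_\eta)$, where $R_\eta$ does not depend on $J$;
\item[(4)] $\|\Lambda_n^J\|\le C|J+nc|/|J|$ if $|J|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_n=|J+nc|\le1$ and $m_n=\lo{D_{J+nc}}_{a+nc}$ for $n\in\Z$. Lemma \ref{LemPair} gives $m_{-k}\le C2^km_0$. Iterating \eqref{DF} backward in time, we find
\[
M_0\le KM_{-1}\le C\sup_{k\ge0}8^{-k}m_{-k}\le Cm_0 .
\]
This is (1) for $R'=R$. For general $R'$, combine $m_{-1}\ge\kappa M_{-1}\ge\kappa M_0/K$ with Lemma \ref{LemBasic}(2). Statement (2) follows from (1) and Lemma \ref{LemPair}.

By (2), $D_J\le C2^N|J|\Lambda_N^{J-Nc}\beta$. As in Lemma \ref{LemBasic}(1), $\Lambda_N^{J-Nc}\beta\le8^{-N}\beta$ outside $Z_a(R')$, for some $R'$ depending only on $N$. This proves (3).

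Finally, \eqref{entrance} also holds for the products $\Lambda_n^J$, and $\chi_{a+ic}\le CD_{J+ic}/M_i$ by (1). Using $M_i\ge\kappa2^{-i}M_0$, we obtain
\[
\|\Lambda_n^J\|\le8^{-n}+C\sum_{i=1}^n8^{-i}M_n/M_i\le CM_n/M_0 .\qedhere
\]
\end{proof}

\subsection{Uniqueness, attractivity and counter-propagation}

Let $\Gamma$ be the union, over $s\in\R$, of the line segments from $W_{s-}$ to $W_{s+}$. A point on the segment with index $s$ is said to have \emph{phase} $s$. The set $\Gamma\subset\Omega$ is a totally ordered curve, continuous in norm. If $\phi\le\tilde\phi$ on $\Gamma$ have phases $a<b\le a+1$, then
\[
\tilde\phi-\phi=tD_{\{a\}}+\lim_{\eta\downarrow0}D_{[a+\eta,b-\eta]}+t'D_{\{b\}}\qquad\text{with }t,t'\ge0 .
\]
If both have phase $a$, the difference is a multiple of $D_{\{a\}}$. So statements (1) and (3) of Lemma \ref{LemHarnack} remain true with $\tilde\phi-\phi$ and its norm in place of $D_J$ and $|J|$.

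\begin{lemma}\label{LemStab}
There is $\kappa_1\in(0,1)$ with the following property. Let $\phi\le\tilde\phi$ be points of $\Gamma$ whose phases differ by at most $1$, let $u\in\C_\beta$, and let $0\le\eps\le\kappa_1\|\tilde\phi-\phi\|$. Then, for all $n\ge0$,
\begin{align*}
u\le\phi+\eps\beta\quad&\Longrightarrow\quad Q^n[u]\le Q^n[\tilde\phi]+8^{-n}\eps\beta,\\
u\ge\tilde\phi-\eps\beta\quad&\Longrightarrow\quad Q^n[u]\ge Q^n[\phi]-8^{-n}\eps\beta .
\end{align*}
\end{lemma}

\begin{proof}
Let $r=\|\tilde\phi-\phi\|$. Choose $\phi=\phi_0\le\phi_1\le\dots\le\tilde\phi$ on $\Gamma$ with $\|\phi_{n+1}-\phi_n\|=4^{-n}r/2$. This is possible because these numbers add up to less than $r$. Let $s_n$ be the phase of $\phi_n$. Lemmas \ref{LemHarnack}(1) and \ref{LemPair} give
\[
Q^{n+1}[\phi_{n+1}]-Q^{n+1}[\phi_n]\ge\kappa8^{-n}r\,\chi_{s_n+(n+1)c}.
\]
Take $\kappa_1\le\min\{\eps_0,\kappa/K\}$, and suppose that $Q^n[u]\le Q^n[\phi_n]+8^{-n}\eps\beta$. Apply Lemma \ref{LemBasic}(1) on the segment from $Q^n[\phi_n]$ to $Q^n[u]\vee Q^n[\phi_n]$. We get
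\[
Q^{n+1}[u]\le Q^{n+1}[\phi_n]+8^{-n}\eps\big(\beta/8+K\chi_{s_n+(n+1)c}\big)
\le Q^{n+1}[\phi_{n+1}]+8^{-n-1}\eps\beta .
\]
The first implication follows by induction. For the second, use a decreasing sequence starting at $\tilde\phi$, with $s_{n+1}$ in place of $s_n$.
\end{proof}

\begin{lemma}\label{LemGain}
There are $R_1,\kappa_2>0$ such that the following statements hold for all $a\in\R$ and $u,v\in\C_\beta$. So do their mirror images, in which the order is reversed and left limits are replaced by right limits.
\begin{enumerate}
\item[(1)] Let $0<\sigma\le\kappa_2$. Suppose that $v\ge W_{a-}$, that $v\ge W_{a-}+2\sigma\beta$ on $Z_a(R_1)$, and that $u\ge v-\kappa_2\sigma\beta$. Then
\[
Q^n[u]\ge W_{(a'+nc)-}-8^{-n}\sigma\beta\qquad(n\ge0),
\]
where $a'\in[a,a+1]$ is the phase of a point of $\Gamma$ at distance $\sigma$ above $W_{a-}$.
\item[(2)] Let $v>W_{a-}$ be a front. There are $\eps>0$ and $a'\ge a$ such that $u\ge v-\eps\beta$ implies $Q^n[u]\ge W_{(a'+nc)-}-8^{1-n}\beta$ for $n\ge1$. If $W$ is continuous at $a$, then $a'>a$.
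\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $2\kappa_2\le\min\{\kappa_1,\omega(1)\}$. There are points $\phi\le\tilde\phi$ of $\Gamma$, with phases in $[a,a+1]$, at distances $\sigma$ and $2\sigma$ above $W_{a-}$. By Lemma \ref{LemHarnack}(3), we can fix $R_1$ so that $\tilde\phi-W_{a-}\le\kappa_1\sigma\beta/2$ outside $Z_a(R_1)$. Then $u\ge\tilde\phi-\kappa_1\sigma\beta$ everywhere. Since $\|\tilde\phi-\phi\|\ge\sigma$, Lemma \ref{LemStab} applies.

(2) By (H3), $Q[v]\gg W_{(a+c)-}$. Also $Q[u]\ge Q[u\wedge v]\ge Q[v]-K\eps\beta$. Apply (1) to $Q[u]$, $Q[v]$ and $a+c$, with $\sigma$ small and $\eps=\kappa_2\sigma/K$. If $W$ is continuous at $a$, it is continuous at $a+c$, and the phase increases strictly.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{ThMain}
Assume (A1)--(A4), (A5$^\circ$) and (H1)--(H3), and let $\psi$ be a nonresonant wave with speed $c$.
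\begin{enumerate}
\item[(1)] For every front-like $\phi$ there is a unique $s\in\R$ with $\|Q^n[\phi]-W_{s+nc}\|\to0$.
\item[(2)] Every wave is a translate of $\psi$, up to its values at jump points.
\item[(3)] For every $\alpha\in E\setminus\{0,\beta\}$, we have $-c_+^*(0,\alpha)<c<c_-^*(\alpha,\beta)$.
\end{enumerate}
In particular, if $\Hb=\R$, a wave exists if and only if (A6) holds.
\end{theorem}

\begin{proof}
(1) Let $u_n=Q^n[\phi]$. Use \eqref{frontlike} with $\eps=\kappa_1\omega(1)$, choosing $a$ and $b$ to be continuity points of $W$. Lemma \ref{LemStab} then gives $a_0,b_0$ with
\begin{equation}\label{trapped}
W_{a_0+nc}-o(1)\beta\le u_n\le W_{b_0+nc}+o(1)\beta\qquad(n\to\infty).
\end{equation}
Let $a^*$ be the supremum of all $a_0$, and $b^*$ the infimum of all $b_0$, for which \eqref{trapped} holds. By \eqref{omega}, $a^*\le b^*$.

Consider times $t_j\to\infty$ and shifts $z_j\in\Hb$ such that $y_j:=a^*+t_jc-z_j$ converges to some $y$. Along a subsequence, $u_{t_j}(\cdot-z_j)\to v$. By \eqref{trapped}, the convergence is in norm and $v$ is a front. The definition of $a^*$ gives $v\ge W_{y-}$. We claim that
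\begin{equation}\label{contact}
v=W_{y-}\quad\text{if $W$ is continuous at $y$, or if $y_j<y$ for all $j$.}
\end{equation}
Otherwise, Lemma \ref{LemGain}(2) provides $y'$ and a large $j$ such that $y'>y_j$ and
\[
u_{t_j+n}(\cdot-z_j)\ge W_{(y'+nc)-}-8^{1-n}\beta\qquad(n\ge1).
\]
Then every $a_0<a^*+y'-y_j$ is admissible in \eqref{trapped}, a contradiction. Symmetrically, with $\bar y=y+b^*-a^*$, we have $v=W_{\bar y+}$ if $W$ is continuous at $\bar y$, or if $y_j>y$ for all $j$.

By nonresonance, every real number occurs as such a limit $y$. Choose $y$ so that $W$ is continuous at both $y$ and $\bar y$. Then $W_y=W_{\bar y}$, so $a^*=b^*=:s$.

Now take any sequence of times tending to infinity. If $\Hb=\R$, we can arrange $y_j=0$. If $\Hb=\Z$, we can pass to a subsequence along which $y_j\to y$ strictly from one side. In either case, \eqref{contact} and its mirror image show that $u_{t_j}(\cdot-z_j)$ and $W_{y_j}$ have the same limit. Hence $\|u_n-W_{s+nc}\|\to0$. The number $s$ is unique by \eqref{omega}.

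(2) Another wave $\tilde\psi$ has speed $c$ by Proposition \ref{PrSpeed}. By (1), $\|\tilde W_{nc}-W_{s+nc}\|\to0$ for some $s$. Every real number is a limit of points $nc+z$ with $n\to\infty$ and $z\in\Hb$. So $\tilde\psi=\psi(\cdot+s)$ at all common continuity points, and (2) follows by monotonicity.

(3) Let $W$ be continuous at $y$. Since $\alpha>0=W_y(-\infty)$, the front $v=(\alpha\vee W_y)\wedge W_{y+k}$ satisfies $v>W_y$ for large $k$. By Lemma \ref{LemGain}(2), there are $\eps,\eta>0$ such that
\begin{equation}\label{push}
u\ge\alpha\ \text{ and }\ u\ge W_y-\eps\beta\quad\Longrightarrow\quad Q^n[u]\ge W_{y+2\eta+nc}-8^{1-n}\beta\quad(n\ge1).
\end{equation}
By nonresonance, there are $N$ and $z\in\Hb$ with $8^{1-N}\le\eps$ and $Nc+\eta\le z\le Nc+2\eta$. If $u$ satisfies the premise of \eqref{push}, so does $Q^N[u](\cdot-z)$. Consequently,
\[
Q^{jN+n}[u]\ge W_{y+jz+nc}-8^{1-n}\beta\qquad(j\ge0,\ n\ge1).
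\]
A translate of an iterate of $\phi_\alpha^-$ is such a $u$. Hence $c_-^*(\alpha,\beta)\ge z/N>c$. The other inequality is symmetric.

The last assertion follows from (3) and Theorem \ref{ThExist}(1).
\end{proof}

\subsection{Exponential attractivity and continuity of the profile}

\begin{theorem}\label{ThExp}
Under the assumptions of Theorem \ref{ThMain}, the following statements hold.
\begin{enumerate}
\item[(1)] If $\psi$ is continuous, there is $\nu>0$ such that every front-like $\phi$ satisfies
\[
\|Q^n[\phi]-W_{s+nc}\|\le C_\phi e^{-\nu n}\qquad(n\ge0)
\]
for some $s$ and $C_\phi$. If $\psi$ is not continuous, the convergence fails to be exponential for some front.
\item[(2)] $\psi$ is continuous if $\Hb=\R$, or if $Q'$ is Lipschitz for the norms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $|\{s\}|>0$, both fronts $W_{s\pm}$ have asymptotic phase $s$. By Lemma \ref{LemHarnack}(2), the distance between their orbits does not decay exponentially. This proves the second assertion.

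Now let $\psi$ be continuous, $u_n=Q^n[\phi]$, and $s$ as in Theorem \ref{ThMain}. Given $\kappa_0>0$, call an interval $J=[a,b]$ with $a<b$ a \emph{trap at time $t$} if
\[
W_{a+nc}-\kappa_08^{t-n}|J+tc|\beta\le u_n\le W_{b+nc}+\kappa_08^{t-n}|J+tc|\beta\qquad(n\ge t).
\]
Every trap contains $s$. By Theorem \ref{ThMain}(1), Lemma \ref{LemStab} and \eqref{omega}, $J_0=[s-\frac12,s+\frac12]$ is a trap at some time $t_0$.

Firstly, we find $\kappa_0,\kappa_3,N$, independent of $\phi$, such that every trap $J$ at time $t$ splits into adjacent intervals $I$ and $J'$, where $|I+tc|\ge\kappa_3|J+tc|$ and $J'$ is a trap at time $t+N$. We may take $t=0$. Let $M=|J|$ and $v=(u_0\vee W_a)\wedge W_b$, so that $\|u_0-v\|\le\kappa_0M$. The nonnegative functions $Q[v]-W_{a+c}$ and $W_{b+c}-Q[v]$ add up to $D_{J+c}$. By Lemma \ref{LemHarnack}, one of them has norm at least $\kappa M$ at a point of $Z_{a+c}(R)$. Suppose it is the first; the other case is symmetric. Lemma \ref{LemBasic}(3), applied to $h_0=(v-W_a)/M$, gives
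\[
Q^2[v]\ge W_{a+2c}+2\sigma\beta\ \text{ on }Z_{a+2c}(R_1),\qquad \sigma=\kappa_4M .
\]
We take the constant $\kappa_4$ so small that $\sigma\le\kappa_2$ and $2\sigma\le|J+2c|$, and we set $\kappa_0=\kappa_2\kappa_4/K^2$. Then $u_2\ge Q^2[v]-\kappa_2\sigma\beta$. Lemma \ref{LemGain}(1) yields $a'\in(a,b)$ with $|[a,a']+2c|=\sigma$ and
\[
u_n\ge W_{a'+nc}-8^{2-n}\sigma\beta\qquad(n\ge2).
\]
Let $I=[a,a']$ and $J'=[a',b]$. Then $|I|\ge\sigma/K^2$ and $|J'+2c|\ge\sigma$, so $|J'+Nc|\ge\kappa2^{-N}M$. The errors at time $n$ are at most $C8^{-n}M$. Hence $J'$ is a trap at time $N$, for a fixed large $N$.

By induction we get traps $J_k=I_k\cup J_{k+1}$ at the times $t_k=t_0+kN$. Let $\ell_k=|J_k+t_kc|$. The lengths of the $I_k$ tend to $0$ and $\psi$ is uniformly continuous. So $\ell_k\le|I_k+t_kc|/\kappa_3\to0$.

Secondly, we show that $\ell_k$ decays geometrically. Fix an integer $P$. For $k\le j<k+P$, put $n=t_j-t_k$, $\hat I=I_j+t_kc$ and $\hat J=J_j+t_kc$. Since $|\hat J|\le\ell_k$, we have $\|\Lambda_n^{\hat I}-\Lambda_n^{\hat J}\|\to0$ as $k\to\infty$. On the other hand, $|\hat J+nc|/|\hat J|\ge\kappa2^{-PN}$. For large $k$, Lemma \ref{LemHarnack}(4) therefore gives
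\[
\kappa_3|\hat J+nc|\le|\hat I+nc|\le\|\Lambda_n^{\hat I}\|\,|\hat I|\le C\,\frac{|\hat J+nc|}{|\hat J|}\,|\hat I|,
\]
with $C$ independent of $P$. Thus $|\hat I|\ge\kappa|\hat J|$.

Let $\xi$ be a positive linear functional on $\X$ with $\xi(\beta)=1$, and fix $x_0\in Z_{s+t_kc}(1)$. On subintervals of $J_k$, the quantity $\mu(I)=\xi(D_{I+t_kc}(x_0))$ is additive. By Lemma \ref{LemHarnack}(1), $\kappa|I+t_kc|\le\mu(I)\le|I+t_kc|$. Hence $\mu(J_{j+1})\le(1-\kappa_5)\mu(J_j)$, with $\kappa_5>0$ independent of $P$. By Lemma \ref{LemHarnack}(2),
\[
\ell_{k+P}\le C(\eps)e^{\eps PN}(1-\kappa_5)^P\ell_k .
\]
Choose $\eps$ with $e^{\eps N}(1-\kappa_5)<1$, and then $P$ so that the whole factor is at most $1/2$. Then $\ell_{k+P}\le\ell_k/2$ for all large $k$. Since $\|u_{t_k}-W_{s+t_kc}\|\le(1+\kappa_0)\ell_k$, the assertion follows with $\nu=(\log2)/(PN)$.

(2) For $\Hb=\R$, continuity is part of the definition. Let $\Hb=\Z$, let $Q'$ be Lipschitz, and suppose $|J|>0$ for $J=\{s\}$. The numbers $M_n=|J+nc|$ are positive. The fractional parts $s_n$ of $s+nc$ are distinct, and Lemma \ref{LemHarnack}(1) gives $\psi(s_n+)-\psi(s_n-)\ge\kappa M_n\beta$. Hence $\sum_nM_n<\infty$.

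For $\eta>0$, let $h_n=W_{s+\eta+nc}-W_{(s+nc)+}$ and $y_n=\|h_n\|/M_n$. The Lipschitz condition gives
\[
h_{n+1}=L_{J+nc}h_n+r_n,\qquad \|r_n\|\le C(M_n+\|h_n\|)\|h_n\| .
\]
By variation of constants, Lemma \ref{LemHarnack}(4) and $M_{k+1}\ge\kappa M_k$,
\[
y_n\le Cy_0+C\sum_{k<n}M_k(1+y_k)y_k .
\]
As long as $y_0,\dots,y_{n-1}\le1$, Gronwall's inequality gives $y_n\le Cy_0\exp(2C\sum_kM_k)$. Since $y_0\to0$ as $\eta\to0$, for small $\eta$ we have $y_n\le1$ for all $n$. Thus $\|h_n\|\le M_n\to0$. But $\|h_n\|\ge\omega(\eta/2)>0$, a contradiction.
\end{proof}

\subsection{Continuous-time semiflows}

Let $\{Q_t\}_{t\ge0}$ be a jointly continuous semiflow on $\C_\beta$. Assume that each $Q_t$ fixes $0$ and $\beta$ and satisfies (A1) and (A3), and that the $Q_t$ with $t\le1$ are uniformly Lipschitz in norm. Assume also that $Q_T$ satisfies (A4), (A5$^\circ$) and (H1)--(H3) for all $T\ge T_0$, where $T_0>0$. A wave of the semiflow is defined as in Definition \ref{DefWave}, with $Q_t[W_s]=W_{s+ct}$ for all $s$ and $t$.

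\begin{theorem}\label{ThFlow}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The semiflow has a wave, with $c\ne0$ if $\Hb=\Z$.
\item[(ii)] For some $T\ge T_0$, the map $Q_T$ has a nonresonant wave.
\end{enumerate}
If $\Hb=\R$, they hold if and only if $Q_{T_0}$ satisfies (A6). When they hold, the wave is continuous and unique up to translation, and there is $\nu>0$ such that every front-like $\phi$ satisfies $\|Q_t[\phi]-W_{s+ct}\|\le C_\phi e^{-\nu t}$ for some $s$ and $C_\phi$.
\end{theorem}

\begin{proof}
If (i) holds and $\Hb=\Z$, choose $T$ with $cT$ irrational; if $\Hb=\R$, any $T$ will do. Conversely, let $\psi$ be a nonresonant wave of $Q_T$, taken right continuous. For each $t$, the function $s\mapsto Q_t[W_s](0)$ is another right continuous wave of $Q_T$. By Theorem \ref{ThMain}(2), $Q_t[W_s]=W_{s+\sigma(t)}$ for all $s$. By \eqref{omega} and the continuity of the semiflow, $\sigma$ is additive and continuous. So $\sigma(t)=ct$, with $c\neq0$ if $\Hb=\Z$. In that case the identity $\psi(s+ct)=Q_t[W_s](0)$ shows that $\psi$ is continuous. The rest follows from Theorems \ref{ThMain} and \ref{ThExp}.
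\end{proof}

\section{Semiflows in a periodic habitat}

Now let $\beta\gg0$ be a continuous $1$-periodic function from $\R$ to $\X$. Let $Q$ act on $\{\phi\in C(\R,\X):0\le\phi\le\beta\}$, fix $0$ and $\beta$, and commute with integer translations only. In (A5$^\circ$), (H2) and the definitions of section 2, read ``$1$-periodic function'' for ``element of $\X$''. A wave is now a nondecreasing family of fronts $W_s$ with
\[
W_{s+1}=W_s(\cdot+1),\qquad Q[W_s]=W_{s+c}.
\]

We reduce this case to $\Hb=\Z$ as in \cite{LZ,FZ}, but with overlapping cells, so that no matching condition is needed. Let $\mathcal Y=C([-1,1],\X)$ and $\hat\beta=\beta|_{[-1,1]}$. For $\phi\in C(\R,\X)$ and $f:\Z\to\mathcal Y$, put
\[
(F\phi)(i)=\phi(i+\cdot)|_{[-1,1]},\qquad
(\Pi f)(x)=\sum_{|x-i|<1}(1-|x-i|)\,f(i)(x-i).
\]
The map $\hat Q=FQ\Pi$ is defined on all sequences with $0\le f\le\hat\beta$.

\begin{theorem}\label{ThPer}
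Let $Q$ satisfy (A2)--(A4), (A5$^\circ$) and (H1)--(H3). If $\hat Q$ satisfies (A6), then $Q$ has a wave. This is the case if every intermediate periodic fixed point of $Q$ is irreducibly unstable. The speed of a wave is unique. If it is irrational, then $\hat Q$ satisfies (A6), and the family $W_s$ is unique up to a shift of $s$ and its values at jumps. It then attracts every front-like solution with an asymptotic phase. The attraction is exponential if and only if $s\mapsto W_s$ is continuous, which holds if $Q'$ is Lipschitz.
\end{theorem}

\begin{proof}
The maps $F$ and $\Pi$ are linear, and continuous for both topologies. They commute with integer translations and preserve fronts and the relations $\ge$, $>$ and $\gg$. They exchange periodic functions with constant sequences, and $\Pi F$ is the identity. Hence $\hat Q^n=FQ^n\Pi$, and $F$ maps the periodic fixed points and the waves of $Q$ bijectively onto the constant fixed points and the waves of $\hat Q$. It also preserves front-like functions. For a periodic fixed point $\alpha$ we have $\hat Q'(F\alpha)^n=FQ'(\alpha)^n\Pi$, so spectral radii and irreducible instability are preserved. Thus $\hat Q$ satisfies the hypotheses of section 3, and the conclusions obtained there transfer to $Q$.
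\end{proof}

\section{Applications and counterexamples}

\subsection{A time-space periodic cooperative system}

Consider
\begin{equation}\label{system}
\partial_tu_i=d_i(t,x)\partial_x^2u_i+g_i(t,x)\partial_xu_i+f_i(t,x,u),\qquad x\in\R,\quad 1\le i\le k,
\end{equation}
where $d_i>0$, $g_i$ and $f_i$ are $C^2$ and, after scaling, $1$-periodic in $t$ and $x$. Assume that $D_uf$ is cooperative and irreducible at every point. Assume also that $0$ and $\beta(t,x)\gg0$ are linearly stable periodic solutions, and that all other periodic solutions between them are linearly unstable. Here periodic means $1$-periodic in both variables, and stability refers to perturbations that are $1$-periodic in $x$.

\begin{theorem}
There are a unique $c$ and a function $U(t,x,\xi)$, periodic in $(t,x)$ and nondecreasing in $\xi$ from $0$ to $\beta(t,x)$, such that $U(t,x,x+ct+s)$ solves \eqref{system} for every $s$. If $c$ is irrational, then $U$ is continuous and unique up to a shift of $\xi$, and every solution with front-like initial value converges to one of these solutions exponentially, uniformly in $x$.
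\end{theorem}

\begin{proof}
Let $Q_t$ be the solution map and $Q=Q_1$. The comparison principle and parabolic estimates give (A2)--(A4). Since $f$ is $C^2$, (H1) holds with a Lipschitz derivative, namely the solution map of the linearized system. The strong maximum principle gives (H3). It also shows that the intermediate periodic solutions lie strictly between $0$ and $\beta$ and are irreducibly unstable. Linear stability is (H2), and the principal eigenfunctions give (A5$^\circ$). Apply Theorem \ref{ThPer} and put $U(t,x,\xi)=Q_t[W_{\xi-x-ct}](x)$.
\end{proof}

\subsection{A lattice map with prescribed front dynamics}

We show that circle diffeomorphisms occur as the dynamics of fronts. A related realization of circle flows by parabolic equations is due to Ding, Liang and Xu \cite{DLX}. Let $\Hb=\Z$, $\X=\R$ and $\beta=1$.

\begin{proposition}\label{PrReal}
Let $0<\gamma\le1$, and let $g\in C^{1,\gamma}(\R)$ satisfy $g'>0$ and $g(s+1)=g(s)+1$. There are an increasing diffeomorphism $\zeta:\R\to(0,1)$ and a map $Q$ with
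\[
Q[\zeta(\cdot+s)]=\zeta(\cdot+g(s))\qquad(s\in\R),
\]
such that $Q$ satisfies (A1)--(A6) and (H1)--(H3), and $Q'$ is $\gamma$-H\"older.
\end{proposition}

\begin{proof}
Let $\zeta(t)=1/(1+e^{-\eps t})$ with $0<\eps\le1$, and let $\theta(t)=e^{-t^2}/\sum_je^{-(t+j)^2}$. Define
\[
Q[\phi](i)=\sum_{j\in\Z}f_j(\phi(i+j)),\qquad
f_j(u)=\int_{-\infty}^{\zeta^{-1}(u)}\theta(t)\,(\zeta\circ g)'(t-j)\,dt .
\]
Since $\sum_j\theta(t+j)=1$, the required identity holds, and $Q$ fixes $0$ and $1$. We have
\[
f_j'(\zeta(t))=\theta(t)g'(t)\,\zeta'(g(t)-j)/\zeta'(t)>0 .
\]
On $[n,n+1]$, the right side has $C^\gamma$ norm at most $C(\eps)e^{-\eps|j|-n^2/2}$. On the image of this interval, $\zeta^{-1}$ has Lipschitz constant at most $C(\eps)e^{|n|}$. Summing over $n$, we find $\|f_j\|_{C^{1,\gamma}[0,1]}\le C(\eps)e^{-\eps|j|}$ and $f_j'(0)=f_j'(1)=0$. This gives (A1)--(A4), (A5$^\circ$), (H1)--(H3) and the H\"older bound.

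It remains to examine constants. The function $S(t)=Q[\zeta(t)]$ increases from $0$ to $1$, and $S'=\theta g'\sum_j\zeta'(g-j)$. The last sum lies in $[\frac12,\frac32]$, because $\zeta'$ is unimodal with integral $1$ and maximum $\eps/4$. So $S'$ is comparable to $e^{-t^2}$ and $S(1-S)\le Ce^{-t^2}$, uniformly in $\eps$. Hence $\big(\log\frac S{1-S}\big)'\ge\kappa$, with $\kappa$ independent of $\eps$. Intermediate fixed points correspond to roots of $\log\frac S{1-S}=\eps t$. For $\eps<\kappa$ there is exactly one, and its multiplier is at least $\kappa/\eps>1$. So (A5) holds, and Theorem \ref{ThExist}(2) gives (A6).
\end{proof}

Let $k:\R\to\R$ be nondecreasing, with $k(s+1)=k(s)+1$ and $g(k(s))=k(s+c)$. Then $\zeta\circ k$ is a wave of this map, with speed $c$. We draw two conclusions.

\emph{Theorem \ref{ThMain}(1) and (2) fail at every rational speed.} For $c=m/n$, take $g(s)=s+c+(10n)^{-1}\sin(2\pi ns)$. The functions $k(s)=\lfloor ns\rfloor/n$ and $k(s)+1/(2n)$ give two waves with disjoint ranges.

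\emph{In Theorem \ref{ThExp}(2), Lipschitz continuity cannot be replaced by H\"older continuity.} For every irrational $c$ and every $\gamma<1$, there is a $C^{1,\gamma}$ circle diffeomorphism with rotation number $c$ and a wandering interval \cite[Chapter X]{Her}. Let $g$ be its lift, and $\pi$ the monotone semiconjugacy with $\pi\circ g=\pi+c$. Then $k(s)=\max\pi^{-1}(s)$ gives a discontinuous wave. By Theorem \ref{ThMain}(2), this map has no continuous wave.

\subsection{A nonlocal equation with several wave speeds}

\begin{proposition}
Let $r\in\{1,3\}$, and let $c_1,\dots,c_n\ge2$. There is a probability density $k$ such that the equation
\begin{equation}\label{many}
u_t=u_{xx}+u^r(1-u)-2(1-3u)_+^3\,(2u-w)_+^r,\qquad w(t,x)=\int_\R k(y)u(t,x+y)\,dy,
\end{equation}
has waves from $0$ to $1$ with all the speeds $c_1,\dots,c_n$, and its time-one map satisfies (A1)--(A6).
\end{proposition}

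\begin{proof}
The nonlinearity is Lipschitz and nondecreasing in $w\in[0,1]$, and it vanishes at $u=0$ and $u=1$. So (A1)--(A4) hold for every $k$. On constants it equals $u^r\big(1-u-2(1-3u)_+^3\big)$. The second factor is concave, negative at $0$, positive at $1/3$, and zero at $1$. It therefore has exactly one zero $\alpha$ in $(0,1)$, which is simple. The nonlinearity is smooth near $u=w=\alpha$, so $\alpha$ is irreducibly unstable. Thus (A5) and (A6) hold.

The monostable equation $u_t=u_{xx}+u^r(1-u)$ has an increasing wave $\psi_i(x+c_it)$ for each $i$, because $0<u^r(1-u)\le u$ on $(0,1)$ and $c_i\ge2$ \cite[Chapter 1]{VVV}. Normalize $\psi_i(0)=1/3$, choose $b$ with $\psi_i(b)\ge2/3$ for all $i$, and let $\Psi=\max_i\psi_i$. Put $k(y)=3\Psi'(b-y)$ for $y\ge b$, and $k=0$ elsewhere. For $x\le0$,
\[
\int_\R k(y)\psi_i(x+y)\,dy\ge\frac23\int_{b-x}^\infty k(y)\,dy=2\Psi(x)\ge2\psi_i(x).
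\]
For $x\ge0$ we have $\psi_i\ge1/3$. So the last term of \eqref{many} vanishes on each $\psi_i$.
\end{proof}

For $r=3$, the time-one map satisfies (H1) and (H3), and $Q'(0)$ has spectral radius $1$. So (H2) cannot be weakened to the stability required in \cite{FZ}. For $r=1$, the map is Lipschitz and strongly monotone, and $0$ and $1$ are hyperbolic sinks of its restriction to constants. So (H1) cannot be weakened to Lipschitz continuity.

Nor can (H3) be dropped. Let $Q_0$ be the time-one map of \eqref{nagumo}, with wave $\psi$. The map $Q[u,v]=(Q_0[v],Q_0[u])$ satisfies (A1)--(A6), (H1) and (H2). The orbit of the front $(\psi,\psi(\cdot+1))$ has least period two in the moving frame, so it converges to no wave.

\subsection{An equation with convection and no wave}

Convection is known to be able to destroy bistable fronts \cite{MMM}. Theorem \ref{ThMain} gives a short example. With $v=u-\frac12$ and $P(v)=v^2(\frac14-v^2)$, consider
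\[
u_t=u_{xx}-\big(P(v)+\tfrac12v^2\big)_x+vP(v).
\]
Its equilibria are $0$, $\frac12$ and $1$. The outer two are linearly stable, and the middle one is degenerate but unstable from both sides. By standard parabolic theory, the time-one map satisfies (A1)--(A5) and (H1)--(H3). Every solution of $v'=P(v)$ is stationary, and such solutions connect $u=0$ to $u=\frac12$ and $u=\frac12$ to $u=1$. By comparison, $c_+^*(0,\frac12)\le0$ and $c_-^*(\frac12,1)\le0$. So (A6) fails, and there is no wave from $0$ to $1$. In particular, linear instability in Theorem \ref{ThExist}(2) cannot be replaced by nonlinear instability.

\section{Appendix}

The first statement is a form of Helly's theorem; compare the appendix of \cite{FZ}.

\begin{proposition}\label{PrHelly}
Let $\mathcal K\subset\X$ be compact. A nondecreasing $f:\R\to\mathcal K$ has one-sided limits at all points and limits at $\pm\infty$. For each $\delta>0$, it has finitely many jumps of norm greater than $\delta$. Every sequence of such functions $f_n$ has a subsequence, and a right continuous nondecreasing limit $f$, such that $f_n(s_n)\to f(s)$ whenever $s_n\to s$ and $f$ is continuous at $s$.
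\end{proposition}

\begin{proof}
A monotone sequence in $\mathcal K$ converges, since any two of its limit points dominate each other. If $s<t$ are jump points, then $\|f(t+)-f(s+)\|\ge\|f(t+)-f(t-)\|$. So compactness bounds the number of large jumps. For the last assertion, extract a subsequence that converges on the rationals, and let $f(s)$ be the right limit at $s$ of the limit function. Then use $f_n(t')\le f_n(s_n)\le f_n(t'')$ for rationals $t'<s<t''$ close to $s$.
\end{proof}

\begin{proposition}\label{PrCalc}
Assume (A1)--(A4) and (H1). Then each $Q'(\phi)$ is positive, and the map $(\phi,h)\mapsto Q'(\phi)h$ on $\C_\beta\times\C_\beta$ commutes with translations. For the compact open topology, it is continuous and has precompact range. The same holds for $(\phi,\tilde\phi,h)\mapsto L(\phi,\tilde\phi)h$.
\end{proposition}

\begin{proof}
For $\phi,h\in\C_\beta$ and $0<t\le1$, the functions $\phi+t(h-\phi)^+$ and $\phi-t(h\wedge\phi)$ belong to $\C_\beta$, and their difference is $th$. By (H1),
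\[
Q'(\phi)h=\lim_{t\downarrow0}\frac{Q[\phi+t(h-\phi)^+]-Q[\phi-t(h\wedge\phi)]}{t}
\]
in norm, uniformly in $(\phi,h)$. Each quotient has the stated properties, and they pass to uniform limits. Finally, $L(\phi,\tilde\phi)h$ is a uniform limit of Riemann sums.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABC} N. D. Alikakos, P. W. Bates and X. Chen, Periodic traveling waves and locating oscillating patterns in multidimensional domains, {\it Trans. Amer. Math. Soc.} 351 (1999), 2777--2805.
\bibitem{CAV} R. Carretero-Gonz\'alez, D. K. Arrowsmith and F. Vivaldi, One-dimensional dynamics for traveling fronts in coupled map lattices, {\it Phys. Rev. E} 61 (2000), 1329--1336.
\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, {\it Adv. Differential Equations} 2 (1997), 125--160.
\bibitem{CGW} X. Chen, J.-S. Guo and C.-C. Wu, Traveling waves in discrete periodic media for bistable dynamics, {\it Arch. Ration. Mech. Anal.} 189 (2008), 189--236.
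\bibitem{CMS} S.-N. Chow, J. Mallet-Paret and W. Shen, Traveling waves in lattice dynamical systems, {\it J. Differential Equations} 149 (1998), 248--291.
\bibitem{CF1} R. Coutinho and B. Fernandez, Fronts and interfaces in bistable extended mappings, {\it Nonlinearity} 11 (1998), 1407--1433.
\bibitem{CF2} R. Coutinho and B. Fernandez, Fronts in extended systems of bistable maps coupled via convolutions, {\it Nonlinearity} 17 (2004), 23--47.
\bibitem{DHZ} W. Ding, F. Hamel and X.-Q. Zhao, Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat, {\it Indiana Univ. Math. J.} 66 (2017), 1189--1265.
\bibitem{DLX} W. Ding, X. Liang and L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228.
\bibitem{DLW} L.-J. Du, W.-T. Li and S.-L. Wu, Pulsating fronts for a bistable Lotka--Volterra competition system with advection in a periodic habitat, arXiv:1805.06528.
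\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, {\it J. Eur. Math. Soc.} 17 (2015), 2243--2288; arXiv:1102.4556.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} 65 (1977), 335--361.
\bibitem{Fur} A. Furman, On the multiplicative ergodic theorem for uniquely ergodic systems, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997), 797--815.
\bibitem{GR} T. Giletti and L. Rossi, Pulsating solutions for multidimensional bistable and multistable equations, {\it Math. Ann.} 378 (2020), 1555--1611.
\bibitem{GR2} T. Giletti and L. Rossi, Stability of propagating terraces in spatially periodic multistable equations in $\R^N$, arXiv:2503.07128.
\bibitem{GHK} Q. Griette, F. Herrera and H. Kang, Bistable wavefronts in the Gurtin--MacCamy population model, arXiv:2609.15853.
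\bibitem{Her} M. R. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, {\it Publ. Math. IH\'ES} 49 (1979), 5--233.
\bibitem{LZ} X. Liang and X.-Q. Zhao, Spreading speeds and traveling waves for abstract monostable evolution systems, {\it J. Funct. Anal.} 259 (2010), 857--903.
\bibitem{MMM} L. Malaguti, C. Marcelli and S. Matucci, Front propagation in bistable reaction-diffusion-advection equations, {\it Adv. Differential Equations} 9 (2004), 1143--1166.
\bibitem{Sch} A. J. Schwartz, A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds, {\it Amer. J. Math.} 85 (1963), 453--458.
\bibitem{VVV} A. I. Volpert, V. A. Volpert and V. A. Volpert, {\it Traveling Wave Solutions of Parabolic Systems}, Amer. Math. Soc., Providence, 1994.
\bibitem{Yag} H. Yagisita, Existence of traveling wave solutions for a nonlocal bistable equation: an abstract approach, {\it Publ. Res. Inst. Math. Sci.} 45 (2009), 955--979.
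\bibitem{ZZ} Y. Zhang and X.-Q. Zhao, Uniqueness and stability of bistable waves for monotone semiflows, {\it Proc. Amer. Math. Soc.} 149 (2021), 4287--4302.
\end{thebibliography}

\end{document}
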